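\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks]{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}

\begin{document}
\title{Long cycles in prisms over 3-connected planar graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Rosenfeld and Barnette conjectured that the prism $G\square K_2$ over a
3-connected planar graph $G$ is always hamiltonian, and \v{S}pacapan disproved
this. We show that most of the conjecture survives. If $G$ has $n$ vertices,
then its prism has a cycle that contains at least one copy of every vertex,
contains both copies of every vertex of degree at least four, and has length at
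least $(7n+1)/4$. This strengthens both the theorem of Gao and Richter on
2-walks and the theorem of \v{S}pacapan on graphs of minimum degree four. It
also shows that prisms over 3-polytopes have shortness coefficient at least
$7/8$, and we prove that the coefficient is at most $23/24$. Finally, we show
that $G$ always contains a good even cactus with more than $n/2$ vertices,
whereas no linear bound holds for good cacti with maximum degree three.
\end{abstract}

\section{Introduction}\label{sec:intro}

Every 4-connected planar graph is hamiltonian by a theorem of
Tutte~\cite{Tutte}. For connectivity three the situation is very different.
Moon and Moser~\cite{MM} constructed 3-connected planar graphs on $n$ vertices
in which all paths have length $O(n^{\log_3 2})$, and Chen and Yu~\cite{CY}
proved that this exponent is optimal. One therefore looks for weaker spanning
structures that are present in all 3-connected planar graphs.

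A \emph{$2$-walk} is a closed walk passing through each vertex once or twice,
and a \emph{$3$-tree} is a spanning tree whose degrees are at most three. The
Cartesian product $G\square K_2$ is called the \emph{prism} over $G$. A
connected graph whose blocks are edges and cycles is a \emph{cactus}. It is
\emph{good} if no vertex lies in three blocks, and \emph{even} if it has no odd
cycle. Lo~\cite{Lo} arranged these notions in the following hierarchy:

\begin{center}
Hamilton cycle $\Rightarrow$ Hamilton path\\
$\Rightarrow$ spanning good even cactus with maximum degree at most three\\
$\Rightarrow$ spanning good even cactus $\Rightarrow$ hamiltonian prism
$\Rightarrow$ 2-walk $\Rightarrow$ 3-tree
\end{center}

The last two levels are reached by all 3-connected planar graphs. This is due
to Barnette~\cite{Barnette} for 3-trees and to Gao and Richter~\cite{GR} for
2-walks. In fact, Gao and Richter obtained a spanning good cactus, possibly
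with odd cycles. The next level is the subject of a conjecture attributed to
Rosenfeld and Barnette. It arose from the study of Hamilton cycles in
4-polytopes, among which are the prisms over 3-polytopes.

\begin{conjecture}[see \cite{RB,Kaiser}]\label{conj:RB}
If $G$ is planar and 3-connected, then $G\square K_2$ is hamiltonian.
\end{conjecture}

The conjecture holds for cubic graphs~\cite{Paulraja}, and for bipartite graphs
and triangulations~\cite{BE}. In general it is false, as \v{S}pacapan~\cite{S1}
showed. Ikegami, Maezawa and Zamfirescu~\cite{IMZ} found examples in which
every cycle of the prism misses a positive fraction of the vertices, and
Lo~\cite{Lo} proved that the two cactus levels differ from each other and from
the prism level among 3-connected planar graphs. On the other hand, every
counterexample has a vertex of degree three.

\begin{theorem}[\v{S}pacapan~\cite{S2}]\label{thm:S}
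Every $3$-connected planar graph with minimum degree at least four has a
spanning good even cactus, and hence a hamiltonian prism.
\end{theorem}

These results do not say how badly Conjecture~\ref{conj:RB} can fail.

\begin{problem}\label{prob}
Does the prism over every 3-connected planar graph have a cycle of linear
length? More generally, which structures in the hierarchy can always be found
on a positive fraction of the vertices?
\end{problem}

A spanning good cactus is not enough to answer the first question. Take a
complete binary tree and replace each vertex of degree three by a triangle. The
result is a good cactus. A cycle in its prism cannot use copies of all three
edges that leave a triangle, so it has only logarithmic length. We know of no
earlier lower bound for all prisms over 3-polytopes that exceeds the order
$n^{\log_3 2}$ given by~\cite{CY}.

In this article we solve Problem~\ref{prob}. Our main result is that the cactus
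of Gao and Richter can be chosen so that each odd cycle contains a vertex that
has degree three in $G$ and lies in no other block (Theorem~\ref{thm:main}).
This contains Theorem~\ref{thm:S}, for which we obtain a new and shorter proof.
It yields a cycle in the prism that visits a copy of every vertex and covers
more than $7/8$ of the prism (Theorem~\ref{thm:prism}). Such a cycle projects
to a 2-walk. So it gives a new level of the hierarchy, between ``hamiltonian
prism'' and ``2-walk'', which all 3-connected planar graphs reach. The fraction
$7/8$ cannot be raised above $23/24$ (Theorem~\ref{thm:upper}). We also show
that the passage from sublinear to linear size takes place exactly between the
two cactus levels (Theorem~\ref{thm:even}).

We use the method of Gao and Richter~\cite{GR}, who cover a plane graph by a
path and chains of blocks attached to it. \v{S}pacapan~\cite{S2} refined this
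method to control the parity of the path when no internal vertex has degree
three. Our main new step is Lemma~\ref{lem:key}. There we run the induction
from both ends of the path, and deduce that the parity can be changed or
repaired unless the graph is bipartite up to one edge.

Section~\ref{sec:results} contains the statements and proofs. We first fix some
terminology.

Graphs are finite and simple. A vertex of a cactus is \emph{private} if it lies
in exactly one block. The \emph{inner} vertices of a path are those other than
its ends. If $uv$ is not an edge of $H$, then $H-uv$ means $H$. We call $H$
\emph{lean} if it has no edge $uv$ such that $H-uv$ contains three internally
disjoint $uv$-paths. Subgraphs of lean graphs are lean.

We take $V(K_2)=\{\alpha,\beta\}$. The vertices $(v,\alpha)$ and $(v,\beta)$ of
the prism are the \emph{copies} of $v$, and the edge between them is the
\emph{vertical edge} at $v$. The two \emph{layers} of the prism over $G$ are
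$V(G)\times\{\alpha\}$ and $V(G)\times\{\beta\}$.

Let $B$ be a plane graph whose unbounded face is bounded by a cycle, the
\emph{outer cycle}. Vertices on this cycle are \emph{external} and the others
are \emph{internal}. For distinct external vertices $u,v$, the two $uv$-paths
in the outer cycle are the \emph{$uv$-sides}. We call $B$ a \emph{circuit
graph} if every nonempty set $Z$ of internal vertices has at least three
neighbours outside $Z$. Equivalently, joining a new vertex to all external
vertices gives a 3-connected graph. Every 3-connected plane graph is a circuit
graph.

\section{Results}\label{sec:results}

Our main theorem and its consequence for prisms are as follows.

\begin{theorem}\label{thm:main}
Every $3$-connected planar graph $G$ has a spanning good cactus in which every
odd cycle has length at least five and contains a private vertex whose degree
in $G$ is three.
\end{theorem}

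\begin{theorem}\label{thm:prism}
Let $G$ be a $3$-connected planar graph on $n$ vertices. There are a set $W$ of
at most $(n-1)/4$ vertices of degree three and a cycle in $G\square K_2$ that
misses exactly one copy of each vertex of $W$ and no other vertex. In
particular, $G\square K_2$ has a cycle of length at least $(7n+1)/4$.
\end{theorem}

The number of missed vertices is best possible up to a factor of three.

\begin{theorem}\label{thm:upper}
For every $\varepsilon>0$ there are infinitely many $3$-connected planar graphs
$G$ such that every cycle in $G\square K_2$ misses at least
$(\frac1{12}-\varepsilon)|V(G)|$ vertices.
\end{theorem}

The \emph{shortness coefficient}~\cite{GW} of a class of graphs is the lower
limit, as the order tends to infinity, of the length of a longest cycle divided
by the order. For prisms over 3-connected planar graphs it was shown
in~\cite{IMZ} to be at most $59/60$. By Theorems~\ref{thm:prism}
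and~\ref{thm:upper} it lies between $7/8$ and $23/24$. We have not determined
its exact value.

Our last theorem completes the answer to Problem~\ref{prob}.

\begin{theorem}\label{thm:even}
Every $3$-connected planar graph on $n$ vertices contains a good even cactus
with more than $n/2$ vertices. For infinitely many $n$ there is a $3$-connected
planar graph on $n$ vertices in which every good cactus with maximum degree at
most three has $O(n^{\log_{81}80})$ vertices.
\end{theorem}

Section~\ref{sec:pre} develops the tools. Theorems~\ref{thm:main}
and~\ref{thm:prism} are proved in Section~\ref{sec:main}, and
Theorems~\ref{thm:upper} and~\ref{thm:even} in Sections~\ref{sec:upper}
and~\ref{sec:even}.

\subsection{Preliminaries}\label{sec:pre}

\paragraph{Circuit graphs.}
We use the following basic lemma of Gao and Richter.

\begin{lemma}[{\cite[Lemma~3]{GR}}]\label{lem:GR}
Let $B$ be a circuit graph with outer cycle $C$, and let $az_0$ be an edge of
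$C$. The blocks of $B-a$ can be numbered $B_1,\dots,B_m$ so that $B_i\cap C$ is
a path from $z_{i-1}$ to $z_i$, where $z_1,\dots,z_{m-1}$ are the cutvertices
of $B-a$ and $z_m$ is the other neighbour of $a$ on $C$. Each $B_i$ is an edge
or a circuit graph.
\end{lemma}

We call $z_{i-1}$ and $z_i$ the \emph{ends} of $B_i$. If $B_i$ is a circuit
graph, then $B_i\cap C$ is one of its $z_{i-1}z_i$-sides. We call it the
\emph{upper side}, and the other one the \emph{lower side}. Vertices of $B_i$
off the upper side are internal in $B$. By planarity, all neighbours of $a$ in
$B_i$ are on the lower side. Hence the vertices off the lower side have the
same degree in $B_i$ as in $B$, and the inner vertices of the lower side lose
at most one neighbour.

Let $u,v$ be distinct external vertices of a circuit graph $B$. Every component
$R$ of $B-u-v$ contains an external vertex, and so contains all inner vertices
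of some $uv$-side of length at least two. In particular there are at most two
components. Let $B_R$ be the subgraph formed by the edges with at least one end
in $R$. The definition of a circuit graph gives the following fact.
\begin{itemize}
\item[$(\ast)$] If $R$ avoids one of the $uv$-sides, then drawing a new
$uv$-path of any positive length along that side turns $B_R$ into a circuit
graph. Its internal vertices are the internal vertices of $B$ in $R$, and all
vertices of $R$ keep their neighbours.
\end{itemize}

Part~(i) of the next lemma is~\cite[Lemma~3.3]{S2}.

\begin{lemma}\label{lem:euler}
\begin{enumerate}[label=\textup{(\roman*)}]
\item A bipartite circuit graph whose internal vertices have degree at least
four has at least four vertices of degree two.
\item In a bipartite planar graph, a nonempty set $Z$ of vertices of degree at
least four has at least four neighbours outside $Z$.
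\end{enumerate}
\end{lemma}
\begin{proof}
(i) Suppose there are $n$ vertices, of which $k$ are external and $n_2$ have
degree two. Bounded faces have length at least four, so by Euler's formula the
degree sum is at most $4n-k-4$. It is also at least $4(n-k)+3k-n_2$. Thus
$n_2\ge4$.

(ii) This is clear if $|Z|=1$, so let $|Z|\ge2$. Let $N$ be the set of
neighbours outside $Z$. At most $2|Z|-3$ edges have both ends in $Z$, and at
most $2|Z|+2|N|-4$ edges have at least one end in $Z$. The sum of these two
edge counts is the degree sum of $Z$, which is at least $4|Z|$. Hence
$2|N|\ge7$.
\end{proof}

\begin{lemma}\label{lem:two}
Let $u,v$ be distinct external vertices of a circuit graph $B$ such that $B-u$
and $B-v$ are bipartite.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $B_R$ is bipartite for every component $R$ of $B-u-v$.
\item If the outer cycle is even, then $B-uv$ is bipartite.
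\item If all internal vertices have degree at least four and $B-u-v$ is
disconnected, then each $uv$-side has an inner vertex of degree two.
\end{enumerate}
\end{lemma}
\begin{proof}
The graph $R$ is connected and bipartite. As $B-v$ is bipartite, the neighbours
of $u$ in $R$ lie in one colour class of $R$. The same holds for $v$, and~(i)
follows.

The graph $B-uv$ is the union of the graphs $B_R$, which meet only in $u$ and
$v$. Each $B_R$ contains a $uv$-side, and $u,v$ have the same colour in $B_R$
exactly when this side has even length. If the outer cycle is even, the
colourings can therefore be made to agree. This gives~(ii).

In~(iii) there is one component $R$ for each side. By~(i) and $(\ast)$, adding
a $uv$-path of length one or two turns $B_R$ into a bipartite circuit graph. It
has four vertices of degree two by Lemma~\ref{lem:euler}(i). At least one of
them lies in $R$, and it is an inner vertex of the corresponding side.
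\end{proof}

\begin{lemma}\label{lem:chord}
Let $a$ be an external vertex of a circuit graph $B$ that is lean or has no
internal vertex of degree three. Let $D$ be a $2$-connected block of $B-a$ with
ends $p,q$. If the outer cycle of $D$ is even and $D-pq$ is bipartite, then $D$
is bipartite.
\end{lemma}
\begin{proof}
Suppose not. Then $pq$ is an edge and every cycle of $D$ through it is odd, so
$pq$ is a chord of the outer cycle of $D$. The upper side of $D$, its lower
side, and the $pq$-side of $B$ through $a$ show that $B$ is not lean. So all
internal vertices of $B$, and hence of $D$, have degree at least four. Since
$pq$ is a chord, $D-p-q$ is disconnected. By Lemma~\ref{lem:two}(iii), the
lower side has an inner vertex of degree two in $D$. This vertex is internal in
$B$ and has degree at most three there, a contradiction.
\end{proof}

\paragraph{Decompositions.}
Fix a set $M$ of vertices. These are the vertices of which we are willing to
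miss a copy in the prism. An \emph{$M$-graph} is a circuit graph whose internal
vertices of degree three all lie in $M$. A path in the outer cycle of $B$ is
\emph{clean} if each of its inner vertices that has degree two in $B$ lies in
$M$. For distinct vertices $x,y$, a \emph{link from $x$ to $y$} is one of the
following:
\begin{itemize}
\item the edge $xy$;
\item a bipartite circuit graph in which $x$ and $y$ are external;
\item an $M$-graph in which $x$ and $y$ are external and some $xy$-side is
clean.
\end{itemize}
A \emph{chain from $x_0$ to $x_h$} is a union of links $L_1,\dots,L_h$, where
$L_i$ is a link from $x_{i-1}$ to $x_i$, the links $L_i$ and $L_{i+1}$ meet
only in $x_i$, and nonconsecutive links are disjoint. For $h=0$ the chain is
the single vertex $x_0$ and is called \emph{trivial}.

\begin{lemma}\label{lem:tail}
In Lemma~\ref{lem:GR}, let $B$ be an $M$-graph.
\begin{enumerate}[label=\textup{(\roman*)}]
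\item Each $2$-connected $B_i$ is an $M$-graph whose lower side is clean. A
subpath of its upper side that is clean in $B$ is clean in $B_i$. In
particular, $B-a$ is a chain from $z_0$ to $z_m$.
\item Let $0\le j\le m$ and $U=\{z_0\}\cup V(B_1)\cup\dots\cup V(B_j)$. Then
$B-U$ is a chain starting at $a$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part~(i) follows from the remarks on degrees after Lemma~\ref{lem:GR}. In~(ii)
the chain is trivial if $j=m$. Otherwise $R=B-U-a$ is a component of $B-a-z_j$
that avoids the $az_j$-side through $z_0$. By $(\ast)$, adding the edge $az_j$
to $B_R$ gives an $M$-graph $D$ with this edge on its outer cycle. Now
apply~(i) to $D-z_j=B-U$.
\end{proof}

Let $P$ be a path or a cycle in a graph $H$. A \emph{decomposition of $H$ along
$P$} is a family of pairwise disjoint chains in $H$, one starting at each
vertex of $P$, that together cover $V(H)$. A vertex is \emph{free} if one of
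these chains ends at it. Thus a vertex of $P$ is free exactly when its chain is
trivial. This is always the case if all its neighbours lie on $P$.

A \emph{triple} $T=(B;a,b,c)$ consists of an $M$-graph $B$ and external
vertices $a,b,c$ with $a\ne b$. An $ab$-path $P$ is \emph{feasible} for $T$ if
$B$ has a decomposition along $P$ in which $c$ is free. The triple is
\emph{admissible} if the outer cycle contains a clean path from $c$ to one of
$a,b$ that avoids the other. In particular it is admissible if $c\in\{a,b\}$.
We also allow $B$ to be the edge $ab$, with $c\in\{a,b\}$. Then $T$ counts as
admissible, and the edge is feasible. All these notions are symmetric in $a$
and $b$.

Let $B$ be an $M$-graph, choose a neighbour $z_0$ of $a$ on the outer cycle,
and use the notation of Lemma~\ref{lem:GR}. Put $j=0$ if $b=z_0$, and otherwise
let $j$ be the least index with $b\in V(B_j)$. Define $U$ as in
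Lemma~\ref{lem:tail}(ii). Put $c'=c$ if $c\in U$, and $c'=z_j$ otherwise. If
$j\ge1$, choose $k\le j$ with $c'\in V(B_k)$ and set
\[
c_i=z_i\quad(1\le i<k),\qquad c_k=c',\qquad c_i=z_{i-1}\quad(k<i\le j).
\]
The \emph{subtriples} of $T$ for this choice of $z_0$ are
\[
T_i=(B_i;z_{i-1},z_i,c_i)\quad(1\le i<j)
\qquad\text{and}\qquad T_j=(B_j;z_{j-1},b,c_j).
\]
There are none if $j=0$.

\begin{lemma}\label{lem:step}
Suppose that $c\in U$ or that $T$ is admissible. For each $i\le j$, let $P_i$
be a feasible path for $T_i$, with a corresponding decomposition of $B_i$. Let
$P$ be the path formed by $az_0,P_1,\dots,P_j$. Then $B$ has a decomposition
along $P$ such that
\begin{enumerate}[label=\textup{(\roman*)}]
\item $c$ is free;
\item every free inner vertex of $P_i$ other than $c_i$ remains free and is
different from $c$;
\item $a$ is free if $j=m$.
\end{enumerate}
\end{lemma}
\begin{proof}
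For $1\le i<j$, the chain starting at $z_i$ is trivial in $B_i$ if $i<k$, and
trivial in $B_{i+1}$ if $i\ge k$. Discarding these trivial chains leaves a
decomposition of $B[U]$ along $P-a$. (If $j=0$, take the trivial chain at $b$.)
The vertex $c'$ is free in it: if $c'$ is one of $z_1,\dots,z_{j-1}$, then both
chains starting at $c'$ were trivial. It remains to cover $a$ and $R=B-U-a$.

\smallskip\noindent\textbf{Case I: $c\in U$.}
Add the chain $B-U$ given by Lemma~\ref{lem:tail}(ii).

\smallskip\noindent\textbf{Case II: $c=a$.}
Add the trivial chain at $a$, and prolong the chain that ends at $c'=z_j$ by
$B_{j+1},\dots,B_m$.

\smallskip\noindent\textbf{Case III: $c\in V(R)$.}
Let $D$ be the $M$-graph obtained from $B_R$ by adding the edge $az_j$, as in
the proof of Lemma~\ref{lem:tail}. As $T$ is admissible, there is a clean path
from $c$ to $a$ or $b$. Follow it from $c$ until it first leaves $R$. This
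gives a clean path $S$ in $D$ from $c$ to a vertex $u$, where
$\{u,u'\}=\{a,z_j\}$.

Write $D-u'$ as a chain of its blocks $D_1,\dots,D_h$ starting at $u$, and let
$D_l$ be the first block containing $c$. If $D_l$ is 2-connected, then the part
of its upper side from its first end to $c$ lies in $S$ and so is clean. Hence
$D_1,\dots,D_l$ form a chain from $u$ to $c$. By Lemma~\ref{lem:tail}(ii), the
remaining vertices of $D$ induce a chain starting at $u'$. Neither chain uses
the edge $az_j$. One of them starts at $a$, and we add it to the decomposition.
The other starts at $z_j$, and we append it to the chain that ends at $c'=z_j$.

\smallskip
In every case~(i) and~(iii) hold. A vertex as in~(ii) lies in $U$ and is
different from $c'$, hence from $c$. Only the chain ending at $c'$ can have
been prolonged, so~(ii) holds too.
\end{proof}

\begin{lemma}\label{lem:side}
Let $T=(B;a,b,c)$ be a triple and let $P$ be an $ab$-side of $B$. If $c$ lies
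on $P$ or $T$ is admissible, then $P$ is feasible. In particular, every triple
has a feasible path.
\end{lemma}
\begin{proof}
We use induction on $|V(B)|$. If $c$ lies on $P$, we may assume by symmetry
that $c\ne a$. Otherwise we may assume that there is a clean path from $c$ to
$b$ avoiding $a$. Let $z_0$ be the neighbour of $a$ on $P$, and put
$P_i=P\cap B_i$ for $i\le j$.

If $c$ lies on $P$, then $c\in U$ and $c_i$ lies on $P_i$ for every $i$.
Suppose that $c$ does not lie on $P$ and that $j\ge1$. Then $k=j$, and $c'$
lies on the clean path from $b$ to $c$. So $T_j$ is admissible, and $c_i$ lies
on $P_i$ for $i<j$. In either case each $P_i$ is feasible for $T_i$, by
induction or because $B_i$ is an edge. Now apply Lemma~\ref{lem:step}.
\end{proof}

\begin{lemma}\label{lem:adm}
If $T$ is admissible, then so are all its subtriples, with the possible
exception of $T_j$. If $T_j$ is not admissible, then $z_{j-1},b,c,z_j$ are
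distinct and occur in this order on the upper side of $B_j$, and $z_j$ has
degree two in $B_j$.
\end{lemma}
\begin{proof}
A subtriple is admissible if its third vertex equals one of its first two. So
we need only consider $T_k$, and we may assume that $c'$ differs from its first
two vertices. If $c'=z_j$, then $k=j$ and the lower side of $B_j$ is a suitable
clean path.

Otherwise $c'=c$ is an inner vertex of the upper side of $B_k$. Follow the
clean path of $T$ from $c$ along this side. It reaches one of the first two
vertices of $T_k$, unless $k=j$, the vertex $c$ lies between $b$ and $z_j$, and
the path runs to $z_j$. In that case continue from $z_j$ along the lower side
to $z_{j-1}$. The resulting path avoids $b$, and it is clean if $z_j$ has
degree at least three in $B_j$.
\end{proof}

\paragraph{Parity.}
A triple $(B;a,b,c)$ is \emph{rigid} if the lengths of all its feasible paths
have the same parity. It is \emph{loose} if $B$ has a decomposition along some
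$ab$-path in which $c$ is free and some inner vertex of the path that belongs
to $M\setminus\{c\}$ is free. The next lemma is the heart of the proof.

\begin{lemma}\label{lem:key}
Let $T=(B;a,b,c)$ be an admissible rigid triple, where $B$ is a circuit graph.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $B$ is lean or $T$ is not loose, then the outer cycle of $B$ is even
and $B-ab$ is bipartite.
\item If $T$ is not loose, then every vertex of $B$ in $M\setminus\{a,b,c\}$
has degree at least four.
\end{enumerate}
\end{lemma}
\begin{proof}
We prove both parts by induction on $|V(B)|$. Assume that $B$ is lean or $T$ is
not loose. Both $ab$-sides are feasible by Lemma~\ref{lem:side}, so the outer
cycle is even.

Consider the subtriples of $T$ for both choices of $z_0$. Each has a feasible
path. So by Lemma~\ref{lem:step} each is rigid, and none is loose unless $T$
is. Hence the induction hypothesis applies to every admissible subtriple on a
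2-connected block.

Let $D$ be a 2-connected block of $B-a$, with ends $p,q$. By
Lemma~\ref{lem:adm}, one of the following holds.
\begin{enumerate}[label=(\Roman*)]
\item The vertex $b$ is not an inner vertex of the upper side of $D$. For one
choice of $z_0$ there is an admissible subtriple on $D$ whose first two
vertices are $p$ and $q$.
\item The vertex $b$ is an inner vertex of the upper side of $D$. The two
choices of $z_0$ give subtriples $(D;p,b,\cdot)$ and $(D;q,b,\cdot)$, and at
least one of them is admissible.
\end{enumerate}

Suppose that $T$ is not loose and that $w$ is an internal vertex of $B$ of
degree three. Then $w\in M$, and $w$ lies in a 2-connected block $D$ of $B-a$.
The three distinguished vertices of a subtriple are external in $B$, so they
differ from $w$. This contradicts~(ii) for an admissible subtriple on $D$. Thus
\begin{equation}\label{eq:four}
\text{if $T$ is not loose, all internal vertices of $B$ have degree at least
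four.}
\end{equation}

We next show that every such block $D$ is bipartite. In case~(I) this follows
from the induction hypothesis, \eqref{eq:four} and Lemma~\ref{lem:chord}. In
case~(II), say $(D;p,b,\cdot)$ is admissible. By induction the outer cycle of
$D$ is even and $D-pb$ is bipartite. Suppose that $D$ is not bipartite. Then
$pb$ is an edge and all cycles of $D$ through it are odd. So $pb$ is a chord of
the outer cycle, and $p$ has degree at least three in $D$. By
Lemma~\ref{lem:adm} the subtriple $(D;q,b,\cdot)$ is admissible as well, and
hence $D-qb$ is bipartite. But $pb$ and the part of the upper side from $p$ to
$b$ form an odd cycle that avoids $q$, a contradiction.

We have shown that $B-a$ is bipartite. The hypotheses are symmetric in $a$ and
$b$, so $B-b$ is bipartite too. Now Lemma~\ref{lem:two}(ii) gives~(i).

For~(ii), let $T$ not be loose, and suppose that $w\in M\setminus\{a,b,c\}$ has
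degree at most three in $B$. By~\eqref{eq:four}, $w$ is an inner vertex of an
$ab$-side $P$. Obtain $B'$ from $B$ by deleting the edge at $w$ that is not on
$P$, if there is one. By~\eqref{eq:four} and Lemma~\ref{lem:euler}(ii) applied
to $B-ab$, every nonempty set $Z$ of internal vertices has at least four
neighbours outside $Z$ in $B$. It therefore has at least three in $B'$, and
$B'$ is a circuit graph.

Apply Lemma~\ref{lem:side} to $(B';a,b,c)$ with $V(B')$ in place of $M$. For
that choice every circuit subgraph is an $M$-graph and every triple is
admissible. We obtain a decomposition along $P$ in which $c$ is free. The
vertex $w$ is free because both its neighbours in $B'$ lie on $P$. No link of
the decomposition contains both $a$ and $b$, so all its links are bipartite
by~(i). They are therefore links for the original set $M$ as well. This shows
that $T$ is loose, a contradiction.
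\end{proof}

We now pass from paths to cycles. An \emph{$xy$-decomposition} of $B$ is a
decomposition along a cycle in which $x$ and $y$ are free. It is \emph{loose}
if some vertex of the cycle that belongs to $M\setminus\{x,y\}$ is free.

\begin{lemma}\label{lem:cycle}
Let $B$ be an $M$-graph with a clean $xy$-side. Then $B$ has an
$xy$-decomposition along its outer cycle. Suppose that it has none along an
even cycle.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $B$ is lean or has no loose $xy$-decomposition, then $B-x$ and $B-y$
are bipartite.
\item If $B$ has no loose $xy$-decomposition, then all its internal vertices
have degree at least four.
\end{enumerate}
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:GR} with $a=x$. The triple $(B;x,z_m,y)$ is admissible
because of the clean side. Its subtriples for $z_0$ are
$T_i=(B_i;z_{i-1},z_i,c_i)$ for $1\le i\le m$, and all are admissible by
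Lemma~\ref{lem:adm}. Any feasible paths $P_1,\dots,P_m$ for them form a cycle
with $xz_0$ and $z_mx$, and Lemma~\ref{lem:step} gives an $xy$-decomposition
along this cycle. By Lemma~\ref{lem:side}, the outer cycle arises in this way.

If no even cycle arises, then every $T_i$ is rigid. If $B$ has no loose
$xy$-decomposition, then no $T_i$ is loose, by Lemma~\ref{lem:step}(ii). In
that case an internal vertex of degree three would contradict
Lemma~\ref{lem:key}(ii) for the block containing it. This proves~(ii). Under
the hypothesis of~(i), Lemmas~\ref{lem:key}(i) and~\ref{lem:chord} now show
that every $B_i$ is bipartite. So $B-x$ is bipartite, and by symmetry so is
$B-y$.
\end{proof}

\subsection{Proof of Theorems~\ref{thm:main} and~\ref{thm:prism}}
\label{sec:main}

We prove a statement about links, from which both theorems follow quickly.

\begin{proposition}\label{prop:link}
For every set $M$, every link $B$ from $x$ to $y$ has a spanning good cactus in
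which $x$ and $y$ are private and every odd cycle contains a private vertex
belonging to $M\setminus\{x,y\}$.
\end{proposition}
\begin{proof}
We use induction on $|E(B)|$, for all sets $M$ at once. The claim is clear for
an edge. If $B$ is bipartite, the conclusion does not depend on $M$, and we may
replace $M$ by $V(B)$. So assume that $B$ is an $M$-graph with a clean
$xy$-side $S$.

Suppose that $B$ has an $xy$-decomposition along a cycle $Q$ such that $Q$ is
even or the decomposition is loose. Apply the induction hypothesis to every
link of every chain, and let $K$ be the union of $Q$ and the resulting cacti.
The two ends of each link are private in its cactus, so $K$ is a spanning good
cactus of $B$. All free vertices, including $x$ and $y$, are private in $K$. An
odd cycle within a link has a private vertex in $M$ that is not an end of the
link. This vertex is still private in $K$, and it differs from the free
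vertices $x$ and $y$. If $Q$ is odd, looseness supplies the required vertex on
$Q$. So $K$ is as required.

Suppose now that there is no such decomposition. By Lemma~\ref{lem:cycle}, the
graphs $B-x$ and $B-y$ are bipartite, all internal vertices have degree at
least four, and there is an $xy$-decomposition along the outer cycle $C$. Hence
$C$ is odd. Moreover, $S$ has no inner vertex of degree two, because such a
vertex would belong to $M$ and be free. By Lemma~\ref{lem:two}(iii) the graph
$B-x-y$ is connected, and by Lemma~\ref{lem:two}(i) the graph $B-xy$ is
bipartite. As $C$ is odd, $xy$ is an edge of $C$.

Subdivide $xy$ and apply Lemma~\ref{lem:GR} to the new vertex. This shows that
$B-xy$ is a chain of bipartite links from $x$ to $y$. Each has fewer edges than
$B$, and the union of their cacti is the required cactus.
\end{proof}

Let $G$ be a 3-connected plane graph on $n$ vertices, let $M$ be its set of
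vertices of degree three, and let $xy$ be an edge of its outer cycle. This edge
is a clean side, so $G$ is a link from $x$ to $y$. Take the cactus given by
Proposition~\ref{prop:link}. From each of its triangles delete the edge
opposite a private vertex. That vertex now lies in two blocks, and the number
of blocks at every other vertex is unchanged. The resulting cactus $K$ proves
Theorem~\ref{thm:main}.

For Theorem~\ref{thm:prism}, form $W$ by choosing a private vertex in $M$ from
each odd cycle of $K$. The sum of $|V(D)|-1$ over all blocks $D$ of $K$ is
$n-1$, and each odd cycle contributes at least four. Hence $|W|\le(n-1)/4$.

We adapt the usual construction for good even cacti; see~\cite{ENS}. For a
block $D$ that is an edge, let $\Lambda_D$ be the 4-cycle $D\square K_2$. For a
block $D$ that is a cycle, walk once around $D$ in the prism and change layer
at every vertex not in $W$. The number of changes is even, so the walk closes
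up to a cycle $\Lambda_D$. In both cases $\Lambda_D$ contains the vertical edge
at each vertex of $D-W$, and exactly one copy of each vertex of $D$ in $W$.

A cutvertex $v$ of $K$ is not in $W$ and lies in exactly two blocks. Their
cycles meet precisely in the vertical edge at $v$, and deleting this edge from
their union merges them into one cycle. Merging in this way along the block
tree of $K$ gives a single cycle. It misses one copy of each vertex of $W$ and
nothing else, which proves Theorem~\ref{thm:prism}.

\subsection{Proof of Theorem~\ref{thm:upper}}\label{sec:upper}

As in~\cite{S1}, the obstruction is an odd cycle between two cutvertices. Here
we force it to occur many times by counting edges.

Let $H$ be a plane triangulation on $k\ge7$ vertices. Insert a vertex into each
face and join it to the three vertices of that face. The new triangulation has
$6k-12$ faces. Each is a triangle $z_0st$ with $s,t\in V(H)$. Inside each of
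them we place a \emph{leg} on $4k$ new vertices $a_i,b_i,c_i,z_i$, where
$1\le i\le k$. For every $i$ we add the pentagon
$z_{i-1}a_iz_ib_ic_iz_{i-1}$, join $a_i$ and $z_i$ to $s$, and join $b_i$,
$c_i$ and $z_i$ to $t$.

The resulting graph $G$ is planar. Every vertex of a leg has three paths to
$z_0$, $s$ and $t$ within its triangle that share only their first vertex.
Since the underlying triangulation is 3-connected, so is $G$. Its order is
\[
n=3k-4+4k(6k-12)=(24+o(1))k^2.
\]

Let $\Lambda$ be a cycle in $G\square K_2$. At most $4k$ of its edges are
incident with copies of vertices of $H$. So for at least $2k-12$ legs,
$\Lambda$ uses no copy of an edge between the leg and $H$. Fix such a leg, and
call an index $i$ \emph{full} if $\Lambda$ contains all six copies of
$a_i,b_i,c_i$.

Suppose that $h<i<j$ are all full. The vertices $(a_h,\alpha)$ and
$(a_j,\alpha)$ divide $\Lambda$ into two paths. Each must pass through a copy
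of $z_{i-1}$ and then through a copy of $z_i$, so each contains exactly one
copy of each of these vertices. We obtain two disjoint paths from the copies of
$z_{i-1}$ to the copies of $z_i$ whose inner vertices are exactly the six
copies of $a_i,b_i,c_i$. One of them passes through both copies of $a_i$, so
its ends lie in different layers. The other contains a Hamilton path of the
4-cycle on the copies of $b_i$ and $c_i$, from a copy of $c_i$ to a copy of
$b_i$. The ends of that Hamilton path are adjacent, so they lie in the same
layer. The two disjoint paths start in different layers, and therefore end at
the same copy of $z_i$. This is impossible.

So at most two indices are full, and $\Lambda$ misses at least $k-2$ copies of
vertices of this leg. In total it misses at least
\[
(2k-12)(k-2)=\left(\tfrac1{12}-o(1)\right)n
\]
vertices. Letting $k$ tend to infinity proves Theorem~\ref{thm:upper}.

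\subsection{Proof of Theorem~\ref{thm:even}}\label{sec:even}

We begin with the lower bound. By deleting edges we may assume that $G$ is
minimally 3-connected. Then $G$ is lean. Indeed, for every edge $uv$ the graph
$G-uv$ has a cut of at most two vertices, and this cut must separate $u$ from
$v$.

Put $M=V(G)$, so that all circuit subgraphs are $M$-graphs and all sides are
clean. We claim that every link $B\subseteq G$ from $x$ to $y$ contains a good
even cactus $K$ in which $x$ and $y$ are private and
\[
|V(K)|-1\ge\tfrac12\bigl(|V(B)|-1\bigr).
\]
The first assertion of the theorem is the case $B=G$. We use induction on
$|V(B)|$, the case of an edge being clear.

Suppose that $B$ has an $xy$-decomposition along an even cycle $Q$. Let $K$ be
the union of $Q$ and the cacti that the induction hypothesis gives for the
links. As before, $K$ is a good even cactus in which $x$ and $y$ are private.
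It contains all of $Q$ and at least half of the remaining vertices, which
suffices.

Otherwise, Lemma~\ref{lem:cycle} shows that the outer cycle is odd and that
$B-x$ and $B-y$ are bipartite. Let $R$ be a largest component of $B-x-y$. It
has at least $(|V(B)|-2)/2$ vertices. By Lemma~\ref{lem:two}(i) the graph $B_R$
is bipartite, so $R$ avoids one of the $xy$-sides. Apply $(\ast)$ with a path
of length two, and then Lemma~\ref{lem:GR} to its middle vertex. This shows
that $B_R$ is a chain of bipartite links from $x$ to $y$. By
Proposition~\ref{prop:link}, $B_R$ has a spanning good even cactus in which $x$
and $y$ are private. It has at least $|V(B)|/2+1$ vertices, and the claim
follows.

For the second assertion we use the triangulations of Moon and Moser~\cite{MM}.
Let $G_0=K_4$, and obtain $G_{i+1}$ from $G_i$ by inserting a vertex of degree
three into every face. The graph $G=G_{4k}$ is planar and 3-connected, and has
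$n=2\cdot81^k+2$ vertices. Let $K\subseteq G$ be a good cactus with maximum
degree at most three. Its cycles are pairwise disjoint, and each of its
vertices of degree three lies on a cycle.

Let $F$ be a face of $G_{4i}$ with $i<k$. It is divided into $81$ faces of
$G_{4i+4}$. We claim that $K$ avoids the interior of at least one of them.
Suppose not. Let $S$ be the set of the $43$ vertices of $G_{4i+4}$ in the
closure of $F$, and let $S'$ consist of the $16$ of them that belong to
$G_{4i+3}$. The vertices of $S\setminus S'$ lie in distinct components of
$G-S'$.

Let $s$ be the number of vertices of $K$ in $S$, and let $s_3$ of them have
degree three in $K$. Contract each component of $K-S$ to a vertex, keeping
parallel edges. This gives a connected multigraph with at least $s+81$ vertices
and at most $2s+s_3$ edges. The dimension $\mu$ of its cycle space therefore
satisfies
\[
\mu\le s+s_3-80\le s_3-37.
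\]
The cycles of $K$ that meet $S$ give edge-disjoint nonzero elements of this
space, so there are at most $\mu$ of them. Deleting $S'$ from these cycles
leaves at most $16+\mu$ components, so they contain at most $16+\mu$ vertices
of $S\setminus S'$. But they contain all $s_3$ vertices of degree three in $S$,
and at least $s_3-16\ge21+\mu$ of these lie in $S\setminus S'$. This
contradiction proves the claim.

It follows that for each $i<k$ the cactus $K$ has vertices in the interior of
at most $4\cdot80^i$ faces of $G_{4i}$. Each such interior contains $40$
vertices of $G_{4i+4}$. Hence
\[
|V(K)|\le4+160\sum_{i=0}^{k-1}80^i=O(80^k)=O(n^{\log_{81}80}),
\]
which proves Theorem~\ref{thm:even}.

\end{document}
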